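\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\va}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }

\begin{document}

\begin{center}
{\LARGE\bf Sharp boundary Harnack inequalities for regional fractional Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $1<\alpha<2$. We ask how regular an open set $G$ and a coefficient $\kappa$ must be for positive harmonic functions of the regional operator with kernel $\kappa(x,y)|x-y|^{-n-\alpha}$ to decay like $\mathrm{dist}(x,\partial G)^{\alpha-1}$. Earlier results require a H\"older continuous normal. We prove this boundary Harnack inequality when the normal has Dini mean oscillation and $\kappa$ satisfies a Dini condition at the boundary only. No modulus of continuity that fails the Dini condition suffices, either for the normal or for $\kappa$. Beyond the Dini class we give a formula for the decay, with an explicit main term and a quadratic error. For $\kappa\equiv1$ it yields a necessary and sufficient geometric condition for the inequality among $C^1$ sets which are convex or have a square-Dini normal.
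\medskip

{\bf MSC(2020)} Subject Classification: Primary 31B25, Secondary 35R11, 60J45, 60J76
\end{abstract}

\section{\normalsize Introduction}

Let $n\ge2$ and $1<\alpha<2$. Let $G\subset\R^n$ be open and let $\kappa$ be a symmetric Borel function on $G\times G$ with $0<C_1\le\kappa\le C_2$. Put $J(x,y)=|x-y|^{-n-\alpha}$ and $\delta u=u(x)-u(y)$. We study the regional fractional Laplacian
\[
\Delta_G^{\frac\alpha2,\kappa}u(x)=\mathrm{p.v.}\int_G\kappa(x,y)\,(u(y)-u(x))\,J(x,y)\,dy,
\]
which for rough $\kappa$ is understood through the Dirichlet form
\begin{equation}\label{form}
\cE(u,v)=\frac12\iint_{G\times G}\kappa\,\delta u\,\delta v\,J\,dx\,dy,\qquad \cF=\{u\in L^2(G):\cE(u,u)<\infty\}.
\end{equation}
For Lipschitz $G$ this form defines the reflected stable-like process $(X_t)$ on $\overline G$. Killing it on $\partial G$ gives the censored process. Write $\rho(x)=\mathrm{dist}(x,\partial G)$. Bogdan, Burdzy and Chen \cite{BBC} proved that, for $\kappa\equiv1$ and $G$ of class $C^{1,1}$, positive harmonic functions vanishing on a piece of $\partial G$ are comparable to $\rho^{\alpha-1}$ there. Our purpose is to find the limit of validity of this boundary Harnack inequality (BHI), and to describe the decay past that limit.

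For the Laplacian, two such functions are comparable to each other on any Lipschitz domain (Ancona \cite{An}, Dahlberg \cite{Da}). Comparability with $\rho$ is tied to the Dini condition on the normal; see Widman \cite{Wi} and the counterexample of Apushkinskaya and Nazarov \cite{AN}. Without that condition the decay is given by the asymptotic formulas of Warschawski \cite{Wa} and of Kozlov and Maz'ya \cite{KM1,KM2}.

For the regional operator, Guan \cite{Gu} extended the BHI of \cite{BBC} to $C^1$ coefficients on $C^{1,\beta-1}$ sets with $\beta>\alpha$, and to coefficients with a reflection term on $C^{1,1}$ sets. For $\kappa\equiv1$ and every $\beta>1$, Fall \cite{Fa} proved H\"older continuity of $u/\rho^{\alpha-1}$, and hence the upper bound. The strongest result known to us is that of Cho, Kim, Song and Vondra\v cek \cite{CKSV2}, which follows their $C^{1,1}$ theory \cite{CKSV1}. They obtain the BHI on $C^{1,\beta-1}$ sets for every $\beta>1$, under H\"older type conditions on $\kappa$ both inside $G$ and at the boundary. They also allow unbounded coefficients and critical killing, which we do not consider. Comparability of two harmonic functions with no explicit rate was proved on Lipschitz sets in \cite{Gu}, and for measurable kernels in great generality by Cao and Chen \cite{CC}. For the exterior Dirichlet problem, where the rate is $\rho^{\alpha/2}$, we refer to Kim and Weidner \cite{KW} for H\"older kernels, and to Grube \cite{Gr} and Grube and Ros-Oton \cite{GR} for translation invariant operators under Dini type conditions on the boundary.

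We need some definitions to state our results. Write $x=(\widetilde x,x_n)$, identify $z\in\R^{n-1}$ with $(z,0)$, and set $U_t=\R^n_+\cap B(0,t)$. Throughout, $G$ is a Lipschitz open set with characteristics $r_0\le1$ and $\Lambda$. Thus each $Q\in\partial G$ is the origin of an orthonormal coordinate system $CS_Q$ in which
\[
G\cap B(0,r_0)=\{x:x_n>\Gamma_Q(\widetilde x)\}\cap B(0,r_0),
\]
where $\Gamma_Q:\R^{n-1}\to\R$ is $\Lambda$-Lipschitz and $\Gamma_Q(0)=0$. Put $\Phi_Q(x)=x+\Gamma_Q(\widetilde x)e_n$ and $r_1=r_0/(1+\Lambda)$. Let $\xi(x)$ be a point of $\partial G$ nearest to $x$. A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\om$ on $[0,\infty)$ with $\om(0)=0$. We call $G$ a $C^{1,\om}$ set if $\nabla\Gamma_Q(0)=0$ and $|\nabla\Gamma_Q(z)-\nabla\Gamma_Q(z')|\le C\om(|z-z'|)$, uniformly in $Q$.

Functions on $G$ are extended by zero to $\partial G$, and $\tau_V=\inf\{t\ge0:X_t\notin V\}$. A finite function $u$ is \emph{regular harmonic} in $V$ if $u(x)=\bE_xu(X_{\tau_V})$ for $x\in V$. It is \emph{harmonic} in $V$ if it is regular harmonic in every relatively compact open subset of $V$. For $Q\in\partial G$ and $0<r\le r_0$, let $\cH(Q,r)$ consist of the functions $u\ge0$ which are regular harmonic in $G\cap B(Q,r')$ for all $r'<r$ and are not identically zero in $G\cap B(Q,r)$. This class contains the harmonic functions vanishing continuously on $\partial G\cap B(Q,r)$ that are considered in \cite{BBC,Gu,CKSV2}; see Remark \ref{regular}. We say that \emph{the BHI holds} if there is $C$ such that
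\begin{equation}\label{BHI}
\frac{u(x)}{u(y)}\le C\,\frac{\rho(x)^{\alpha-1}}{\rho(y)^{\alpha-1}},\qquad x,y\in G\cap B(Q,r/2),
\end{equation}
for all $Q\in\partial G$, $0<r\le r_0$ and $u\in\cH(Q,r)$.

On the half space set
\[
a=n+\alpha-2,\qquad h(x)=x_n^{\alpha-1},\qquad d\mu=(\delta h)^2J\,dx\,dy.
\]
Since $\alpha>1$, we have $\mu(U_t\times U_t)=c\,t^a$ with $c<\infty$. A \emph{model coefficient} is a bounded symmetric Borel function $k_0$ on $\R^n_+\times\R^n_+$ with $k_0(tx+z,ty+z)=k_0(x,y)$ for all $t>0$ and $z\in\R^{n-1}$. For each $Q\in\partial G$, let $\kappa_Q$ be a model coefficient with values in $[C_1,C_2]$, and let $\om_Q$ be a nondecreasing function on $(0,\infty)$ such that, for $0<t\le r_1$,
\begin{equation}\label{control}
\begin{split}
\inf_{A\in\R^{n-1}}\ t^{1-n}\int_{|z|<t}|\nabla\Gamma_Q(z)-A|^{2n}\,dz&\le\om_Q(t)^{2n},\\
t^{-a}\iint_{U_t\times U_t}|\kappa(\Phi_Qx,\Phi_Qy)-\kappa_Q(x,y)|^{2n}\,d\mu&\le\om_Q(t)^{2n}.
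\end{split}
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{control}. There is $C=C(n,\alpha,\Lambda,C_1,C_2)$ such that each $u\in\cH(Q,r)$ satisfies, for some number $c_u>0$,
\begin{equation}\label{quant}
\Big|\log\frac{u(x)}{c_u\,\rho(x)^{\alpha-1}}\Big|\le C\Big(1+\int_{\rho(x)}^r\om_{\xi(x)}(t)\frac{dt}t\Big),\qquad x\in G\cap B(Q,r/2).
\end{equation}
In particular, if $M=\sup_{Q\in\partial G}\int_0^{r_0}\om_Q(t)\,dt/t<\infty$, then the BHI holds with a constant depending only on $n,\alpha,\Lambda,C_1,C_2,M$.
\end{theorem}

Taking $A=0$ and constant $\kappa_Q$, we obtain the BHI on every $C^{1,\mathrm{Dini}}$ set for every Dini continuous $\kappa$. No regularity of $\kappa$ away from $\partial G$ is needed. The coefficients with a reflection term in \cite{Gu} are also covered; see Remark \ref{guan}. By the John--Nirenberg inequality, the condition on the boundary holds whenever the functions $\nabla\Gamma_Q$ have uniformly Dini mean oscillation, a condition familiar from second order equations \cite{DK}.

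The second result identifies the leading term on the left of \eqref{quant}. Put
\begin{gather*}
g(x)=|x|^{-a},\qquad \phi=hg,\qquad \sigma(x,y)=\delta h\,\delta\phi\,J,\\
\Omega(s,t)=\{(x,y)\in\R^n_+\times\R^n_+:s<|x|\vee|y|<t\},
\end{gather*}
and define two finite positive constants, depending only on $n$ and $\alpha$, by
\begin{align}
m&=\int_{U_1}\int_{\R^n_+\setminus U_1}h(x)h(y)\,(g(x)-g(y))\,J(x,y)\,dy\,dx,\label{m}\\
c_0&=\int_{U_1}h(y)^2\,(|y|^{-a}-1)(|y|^{2-2\alpha}-1)\,J(e_1,y)\,dy.\label{c0}
\end{align}

\begin{theorem}\label{T2}
Fix $Q\in\partial G$ and use $CS_Q$. Suppose that $\om$ is nondecreasing and that
\[
|\nabla\Gamma_Q(z)|\le\om(|z|),\qquad|\kappa(\Phi_Qx,\Phi_Qy)-1|\le\om(|x|\vee|y|)
\]
for almost all $|z|<r_1$ and $x,y\in U_{r_1}$. Then for $u\in\cH(Q,r)$ and $0<s<t\le r/(2+2\Lambda)$,
\begin{equation}\label{formula}
\begin{split}
\log\frac{s^{1-\alpha}u(se_n)}{t^{1-\alpha}u(te_n)}
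={}&-\frac{c_0}m\int_{s<|z|<t}\frac{\Gamma_Q(z)}{|z|^n}\,dz
-\frac1{2m}\iint_{\Omega(s,t)}\big(\kappa(\Phi_Qx,\Phi_Qy)-1\big)\,\sigma\,dx\,dy\\
&+O\Big(1+\int_s^t\om(l)^2\,\frac{dl}l\Big).
\end{split}
\end{equation}
The implied constant depends only on $n,\alpha,\Lambda,C_1,C_2$.
\end{theorem}

It follows that the Dini condition is the exact threshold, for every $n\ge2$ and $\alpha\in(1,2)$.

\begin{theorem}\label{T3}
For a modulus $\om$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_0^1\om(t)\,dt/t<\infty$.
\item[(ii)] The BHI holds for $\kappa\equiv1$ on every $C^{1,\om}$ set.
\item[(iii)] The BHI holds on $\R^n_+$ for every $\kappa$ with modulus of continuity $O(\om)$.
\end{enumerate}
If (i) fails, each of the classes in (ii) and (iii) contains an example with $s^{1-\alpha}u(se_n)\to0$ and an example with $s^{1-\alpha}u(se_n)\to\infty$ as $s\downarrow0$. Here $u$ is positive and harmonic near $0\in\partial G$ and vanishes continuously on the boundary there.
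\end{theorem}

For an individual set, cancellation can make up for a lack of regularity.

\begin{theorem}\label{T4}
Let $\kappa\equiv1$ and let $G$ be a $C^{1,\om}$ set. Assume that $\int_0^1\om(t)^2dt/t<\infty$, or that $G$ is convex. Then the BHI holds if and only if
\begin{equation}\label{crit}
\sup_{Q\in\partial G}\ \sup_{0<s<r_1}\Big|\int_{s<|z|<r_1}\frac{\Gamma_Q(z)}{|z|^n}\,dz\Big|<\infty .
\end{equation}
\end{theorem}

Condition \eqref{crit} does not involve $\alpha$. For sets outside these two classes, \eqref{formula} gives two-sided bounds, but we do not claim a characterization.

The proofs in \cite{BBC,Gu,CKSV2} rest on pointwise barriers. We use none. Instead we replace $h$, on each scale, by a harmonic function of the given operator and estimate the difference in energy. Energy comparison across scales is Campanato's method, used for the exterior problem in \cite{KW}. Here the decay that drives the iteration comes from the theorem of Cao and Chen. For the converse results one cannot compare nested domains, because the operator changes with $G$. We compute its first variation under a deformation of the boundary (Lemma \ref{hadamard}). The shape of \eqref{formula} is modelled on \cite{KM1,KM2}.

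Section 2 contains the computations on the half space, and Section 3 the Harnack inequalities. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5, and Theorems \ref{T3} and \ref{T4} in Section 6. In Sections 2--5, the constants $c,C$ and those implied by $\asymp$ and $O(\cdot)$ depend only on $n,\alpha,\Lambda,C_1,C_2$. We write $\cE(v)=\cE(v,v)$ and often omit $dx\,dy$.

\section{\normalsize Harmonic functions for regional fractional Laplacian on $\R^n_+$}

In this section $x$ and $y$ range over $\R^n_+$. The first lemma is due to \cite{BBC} for $k_0\equiv1$. That the exponent $\alpha-1$ persists for scale invariant kernels was observed in \cite{KSV}. We need a weak form of this fact.

\begin{Lemma}\label{model}
If $k_0$ is a model coefficient and $\varphi\in C_c^\infty(\R^n_+)$, then $\iint k_0\,\delta h\,\delta\varphi\,J=0$.
\end{Lemma}

\pf The integral converges absolutely. Let $\overline\varphi(t)=\int\varphi(z,t)\,dz$ and $j(s,t)=\int(k_0J)(se_n,(z,t))\,dz$. The function $j$ is homogeneous of degree $-1-\alpha$. Integrating out the horizontal variables and substituting $x_n=py_n$, we obtain
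\[
\int_0^\infty j(p,1)(p^{\alpha-1}-1)\int_0^\infty\big(\overline\varphi(pt)-\overline\varphi(t)\big)\frac{dt}t\,dp .
\]
The inner integral is zero. \qed\medskip

Let $J_\va(x,y)=(\va^2+|x-y|^2)^{-(n+\alpha)/2}$ and
\[
L_\va v(x)=\int(v(y)-v(x))J_\va\,dy,\qquad S_\va\chi(x)=\int h(y)(\chi(y)-\chi(x))J_\va\,dy .
\]
Their limits as $\va\downarrow0$ are the principal value integrals, denoted by $L$ and $S$. Lemma \ref{model} gives $Lh=0$. Moreover
\begin{equation}\label{Le}
L_\va(h\chi)=\chi L_\va h+S_\va\chi,\qquad |L_\va h(x)|\le C/(x_n\vee\va).
\end{equation}
For the inequality use $|\delta h|\le|x-y|^{\alpha-1}$, together with Taylor's formula on $B(x,x_n/2)$ when $x_n>\va$.

If $\chi$ is bounded, smooth and radial on $\R^n$, then $S_\va\chi$ is bounded on bounded sets, uniformly in $\va$. Indeed, only the linear Taylor term of $\chi$ on $B(x,1)$ needs attention. Its horizontal part cancels by symmetry, and its vertical part is
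\[
\partial_n\chi(x)\int_{|y-x|<1}h(y)(y_n-x_n)J_\va\,dy=O(x_n)\cdot O(1+|\log x_n|).
\]

Fix a smooth, positive, radial function $g_1\le g$, nonincreasing in $|x|$ and equal to $g$ for $|x|\ge1$. Put
\[
g_r(x)=r^{-a}g_1(x/r),\qquad\phi_r(x)=h(x)g_r(x)=r^{1-n}\phi_1(x/r),\qquad f_r=-L\phi_r=-Sg_r .
\]

\begin{Lemma}\label{pole}
We have $|f_r(x)|\le Cr(r+|x|)^{-n-\alpha}$ and $\int hf_r=m$. Also
\begin{equation}\label{c0id}
\int h(y)^2(g(z)-g(y))J(z,y)\,dy=c_0|z|^{-n},\qquad z\in\R^{n-1}\setminus\{0\}.
\end{equation}
\end{Lemma}

\pf By scaling we take $r=1$. Let $y'=y/|y|^2$. For $|x|=1$ we have $|x-y|=|y||x-y'|$, and therefore
\[
h(y)(g(y)-1)J(x,y)\,dy=-h(y')(g(y')-1)J(x,y')\,dy'.
\]
The inversion changes $B(x,\va)$ by a set of measure $O(\va^{n+1})$, on which the integrand is $O(\va^{1-n-\alpha})$. So it does not affect principal values, and $Sg(x)=0$. By homogeneity $Sg=0$ on $\R^n_+$. For $|x|\ge2$ this gives $f_1(x)=\int_{U_1}h\,(g-g_1)J(x,y)\,dy=O(|x|^{-n-\alpha})$. We have already seen that $f_1$ is bounded on $U_2$.

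The kernel $h(x)h(y)\,\delta g_1\,J_\va$ is antisymmetric. Letting $\va\downarrow0$ and rescaling, we get for $R>1$
\[
\int_{U_R}hf_1=\iint_{|x|<R<|y|}h(x)h(y)\,\delta g_1\,J=\iint_{|x|<1<|y|}h(x)h(y)\,(g_{1/R}(x)-g(y))\,J .
\]
The last integrand lies between $0$ and that of \eqref{m}, which is integrable because $\alpha<2$ and $\phi\le|x|^{1-n}$. Letting $R\to\infty$ gives $\int hf_1=m$.

The integral in \eqref{c0id} converges absolutely since $1<\alpha<2$. It is radial and homogeneous of degree $-n$ in $z$. For $z=e_1$, applying the inversion to the part $|y|>1$ turns it into \eqref{c0}. \qed

\begin{Lemma}\label{trunc}
For $0<s<t$ and any Borel function $\om\ge0$,
\begin{gather}
\iint_{\Omega(s,t)}\om(|x|\vee|y|)\,|\sigma|=C\int_s^t\om(l)\frac{dl}l,\label{polar}\\
\iint\big|\delta h\,\delta(\phi_s-\phi_t)\,J-\sigma1_{\Omega(s,t)}\big|\le C.\label{cut}
\end{gather}
\end{Lemma}

\pf The functions $h$ and $\phi_1$ have finite energy on bounded sets, and so does $\phi$ away from the origin. Also $\phi$ is integrable near the origin, and $|\delta h|J\le|x-y|^{-n-1}$. Using Cauchy--Schwarz near the diagonal, we see that $\sigma$ is integrable on $\Omega(1,2)$, and that $\delta h\,\delta\phi_1J-\sigma1_{\Omega(1,\infty)}$ is integrable on $\R^n_+\times\R^n_+$. Since $\sigma$ is homogeneous of degree $-2n$, both assertions follow by scaling. \qed\medskip

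The deformation $x\mapsto x+\Gamma(\widetilde x)e_n$ multiplies $J$, to first order, by $1+b_\Gamma$, where
\[
b_\Gamma(x,y)=-(n+\alpha)\frac{(\Gamma(\widetilde x)-\Gamma(\widetilde y))(x_n-y_n)}{|x-y|^2}.
\]

\begin{Lemma}\label{hadamard}
If $\Gamma$ is $\Lambda$-Lipschitz and $\Gamma(0)=0$, then for $0<s<t$,
\[
\frac12\iint_{\Omega(s,t)}b_\Gamma\,\sigma=c_0\int_{s<|z|<t}\frac{\Gamma(z)}{|z|^n}\,dz+O(1).
\]
\end{Lemma}

\pf Only the values of $\Gamma$ on $|z|<t$ matter, so we may assume that $\Gamma$ has compact support and is $3\Lambda$-Lipschitz. Let $\chi=g_s-g_t\in C_c^\infty(\R^n)$ and $\psi=h\chi$. By \eqref{cut} it suffices to evaluate $I=\frac12\iint b_\Gamma\,\delta h\,\delta\psi\,J$. We have $b_\Gamma J=(\Gamma(\widetilde x)-\Gamma(\widetilde y))\,\partial_{x_n}J$. Dominated convergence and the exchange $x\leftrightarrow y$ give $I=\lim_{\va\downarrow0}I_\va$, where
\[
I_\va=\iint\Gamma(\widetilde x)\,\delta h\,\delta\psi\,\partial_{x_n}J_\va .
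\]
This integral converges absolutely. Integration by parts in $x_n$ gives $I_\va=\int\Gamma(z)K_\va(\chi;z)\,dz$, with
\[
K_\va(\chi;z)=-\int h(y)^2\chi(y)J_\va(z,y)\,dy+\int_0^\infty\big[\partial_nh\,L_\va(h\chi)+\partial_n(h\chi)\,L_\va h\big](z,l)\,dl .
\]
This expression is linear in $\chi$. By \eqref{Le} it also converges when $\chi$ is replaced by $1$. By scaling it then equals $K\va^{\alpha-2}$ for a constant $K$. With $\chi_z=\chi-\chi(z)$ we thus have
\begin{equation}\label{split}
I_\va=\int\Gamma(z)K_\va(\chi_z;z)\,dz+K\va^{\alpha-2}\int\Gamma(z)\chi(z)\,dz .
\end{equation}
The following bounds hold with a constant $C_\chi$ independent of $\va$:
\[
|\chi_z(y)|\le C_\chi(|y-z|\wedge1),\quad|\partial_n(h\chi_z)(z,l)|\le C_\chi l^{\alpha-2}(l\wedge1),\quad|S_\va\chi(z,l)|\le\frac{C_\chi}{1+l}.
\]
By these bounds, \eqref{Le} and $Lh=0$, the function $K_\va(\chi_z;z)$ converges boundedly to $W_s(z)-W_t(z)$, where
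\[
W_r(z)=\int h(y)^2(g_r(z)-g_r(y))J(z,y)\,dy-(\alpha-1)\int_0^\infty l^{\alpha-2}f_r(z,l)\,dl .
\]
Hence the last term of \eqref{split} has a finite limit. As $\alpha<2$, it must vanish. So $I=\int\Gamma\,(W_s-W_t)\,dz$.

By Lemma \ref{pole}, $W_1$ is bounded, and for $|z|\ge2$,
\[
W_1(z)-c_0|z|^{-n}=\int_{U_1}h^2(g-g_1)J(z,y)\,dy-(\alpha-1)\int_0^\infty l^{\alpha-2}f_1(z,l)\,dl=O(|z|^{-n-1}).
\]
Since $W_r(z)=r^{-n}W_1(z/r)$, the integral $\int_{\R^{n-1}}|z|\,\big|W_r(z)-c_0|z|^{-n}1_{\{|z|>r\}}\big|\,dz$ is finite and independent of $r$. The lemma follows from $|\Gamma(z)|\le3\Lambda|z|$. \qed

\section{\normalsize Harnack inequalities of $\Delta_G^{\frac\alpha2,\kappa}$}

We use three known results. They need only the bounds on $\kappa$ and the Ahlfors regularity of $\overline G$, so they also hold after a volume preserving bi-Lipschitz change of variables. By scaling, their constants do not depend on $r_0$.
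\begin{enumerate}
\item[(A)] (Chen and Kumagai \cite{CK}.) The form \eqref{form} is regular on $\overline G$, and $(X_t)$ is a Feller process with jump kernel $\kappa J$. Its transition density is comparable to $t^{-n/\alpha}\wedge tJ(x,y)$ for $t\le r_0^\alpha$, and $\bE_x\tau_{B(x,s)}\ge cs^\alpha$ for $s\le r_0$. If $u\ge0$ is harmonic in $B(x,s)\subset G$ with $s\le r_0$, then $u$ is continuous there and $u\asymp u(x)$ on $B(x,s/2)$.
\item[(B)] (Cao and Chen \cite{CC}; the process $(X_t)$ is among the examples in their Section 4.) Let $Q\in\partial G$ and $s\le cr_0$. If $u,w\ge0$ are regular harmonic in $G\cap B(Q,s)$ and vanish on $\partial G$, then $u(x)w(y)\le Cu(y)w(x)$ for $x,y\in G\cap B(Q,s/2)$.
\item[(C)] (\cite[Sections 4.3--4.6]{FOT}.) Let $V=G\cap B(Q,s)$ be as in (B). The space $\cF_V$ of functions in $\cF$ vanishing quasi-everywhere off $V$ is the closure of $C_c^\infty(V)$. If $v\in\cF$ is bounded and quasi-continuous, then so is $w=\bE_\cdot v(X_{\tau_V})$. Moreover $v-w\in\cF_V$, and $\cE(w,\varphi)=0$ for $\varphi\in\cF_V$. In particular $\cE(w)\le\cE(v)$.
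\end{enumerate}

\begin{Remark}\label{regular}
Let $u\ge0$ be harmonic in $G\cap B(Q,r)$ and vanish continuously on $\partial G\cap B(Q,r)$. Then $u$ is regular harmonic in $V=G\cap B(Q,r')$ for $r'<r$. To see this, exhaust $V$ by relatively compact open sets $V_j$ and let $j\to\infty$ in $u(x)=\bE_xu(X_{\tau_{V_j}})$. On the increasing events $\{\tau_{V_j}=\tau_V\}$ use monotone convergence. On their complements use quasi-left continuity and the continuity of $u$ on the compact set $\overline V$.
\end{Remark}

Set $T(u;x,s)=s^\alpha\int_G|u(y)|(s+|y-x|)^{-n-\alpha}dy$. This quantity changes by a bounded factor if $s$ does, or if $x$ moves by $O(s)$. If $u\ge0$ is harmonic in $B(x,s)\subset G$ and $s\le r_0$, then
\begin{equation}\label{interior}
u(x)\asymp T(u;x,s).
\end{equation}
Indeed, the part of $T$ coming from $B(x,s/2)$ is comparable to $u(x)$ by (A). The remaining part is at most $Cu(x)$, because the L\'evy system formula gives $u(x)\ge c\,\bE_x\tau_{B(x,s/4)}\int_{G\setminus B(x,s/2)}u(y)J(x,y)\,dy$.
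\medskip

We now flatten the boundary. Let $\va_0\in(0,1/8)$ be a small constant, $Q\in\partial G$ and $0<R_0\le\va_0r_0$. To \emph{normalize at $(Q,R_0)$} means to pull everything back by the map $x\mapsto\Phi_Q(R_0x)$. Then $G$ becomes an open set $D$ with $D\cap B(0,4)=U_4$. Up to a constant factor, $\cE$ becomes the form \eqref{form} on $D$ with coefficient
\begin{equation}\label{k}
k(x,y)=\kappa^*(x,y)\Big(\frac{|x-y|}{|x-y+(\Gamma(\widetilde x)-\Gamma(\widetilde y))e_n|}\Big)^{n+\alpha}\asymp1 .
\end{equation}
Here $\Gamma(z)=\Gamma_Q(R_0z)/R_0$ and $\kappa^*(x,y)=\kappa(\Phi_Q(R_0x),\Phi_Q(R_0y))$. We keep the notation $\cE,\cF,X$. For $0<r\le2$ and functions $v$ vanishing on $\partial D$, put
\[
P_rv(x)=\bE_xv(X_{\tau_{U_r}}),\qquad\|v\|_r=r^\alpha\int_D\frac{|v(y)|\,dy}{(r+|y|)^{n+\alpha}},\qquad N_r(v)=\big\|P_r|v|\big\|_r .
\]
Let $\cH_r$ be the space of $v$ with $P_r|v|<\infty$ and $P_rv=v$. Let $\cH_r^+$ consist of its nonnegative members with $\|v\|_r>0$. By the strong Markov property these classes grow as $r$ decreases. We choose $\va_0$ so that (B) applies to $U_r$ for $r\le2$, and so that $\cH(Q,r)$ is pulled back into $\cH_2^+$ whenever $R_0\le\va_0r$.

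\begin{Lemma}\label{factor}
If $u,w\in\cH_r$ are nonnegative, then $u(x)\|w\|_r\asymp w(x)\|u\|_r$ for $x\in U_{r/2}$. For every $v\in\cH_r$,
\begin{equation}\label{carleson}
\|v\|_r+\sup_{U_{r/2}}|v|\le CN_r(v).
\end{equation}
\end{Lemma}

\pf The first assertion follows from (B) and from \eqref{interior} at the point $re_n/4$. Apply it to $u=P_r|v|\ge|v|$ and $w=P_r1_D$. Since $w\le1$ and $\|w\|_r\ge c$, we get \eqref{carleson}. \qed\medskip

For $u,w\in\cH_r^+$ define $d_r(u,w)=N_r\big(u/\|u\|_r-w/\|w\|_r\big)$. Since $N_r$ is a seminorm which agrees with $\|\cdot\|_r$ on $\cH^+_r$, the function $d_r$ is a pseudometric bounded by $2$, and
\begin{equation}\label{norm}
d_r(u,w)\le2N_r(u-pw)/\|u\|_r\qquad\text{for every }p>0 .
\end{equation}
The next proposition is a form of the oscillation reduction argument for ratios of harmonic functions; compare Bogdan \cite{Bo}.

\begin{proposition}\label{contract}
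There is a constant $\theta\in(0,1)$ such that $d_{\theta r}(u,w)\le\frac12d_r(u,w)$ for all $0<r\le1$ and $u,w\in\cH_r^+$.
\end{proposition}

\pf Assume $\|u\|_r=\|w\|_r=1$. Let $s=4^{-j}r$, $x_0=se_n/4$ and $p=u(x_0)/w(x_0)$. Put $v=u-pw$ and $Y(t)=P_t|v|(x_0)$. Lemma \ref{factor} gives $|p-1|\le P_r|u-w|(x_0)/w(x_0)\le Cd_r(u,w)$. Hence $N_r(v)\le Cd_r(u,w)$. The same lemma gives
\begin{equation}\label{Y}
\|u\|_s\asymp\|w\|_s,\qquad Y(t)\asymp w(x_0)\,N_t(v)/\|w\|_t\quad(s\le t\le r).
\end{equation}

We claim that $Y(t/4)\le(1-c)Y(t)$ for $4s\le t\le r$. Let $V^\pm=P_t(v^\pm)$ and $V=V^++V^-$. Then $v=V^+-V^-$, and $V^+(x_0)=V^-(x_0)$ because $v(x_0)=0$. So $V^+\asymp V^-$ on $U_{t/2}$, which gives $|v|\le V-cV1_{U_{t/2}}$ everywhere. Consequently
\[
Y(t/4)\le V(x_0)-cV'(x_0),\qquad\text{where }V'=P_{t/4}(V1_{U_{t/2}}).
\]
On the ball $B(3te_n/8,t/16)$ we have $V'=V\asymp\|V\|_t$ by \eqref{interior}. Hence $\|V'\|_{t/4}\ge c\|V\|_{t/4}$, and Lemma \ref{factor} gives $V'(x_0)\ge cV(x_0)$. As $V(x_0)=Y(t)$, the claim follows.

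The claim, \eqref{norm} and \eqref{Y} give $d_s(u,w)\le C(1-c)^jd_r(u,w)$. Take $\theta=4^{-j}$ with $j$ large. \qed

\section{\normalsize Boundary Harnack inequality of $\Delta_G^{\frac\alpha2,\kappa}$ under Dini conditions}

Assume \eqref{control} at $Q$ and normalize at $(Q,R_0)$. Then $\Gamma$ and $\kappa^*$ satisfy \eqref{control} for $t\le4$ with $\om(t)=\om_Q(R_0t)$. The left sides of \eqref{control} are bounded, so we may assume $\om\le C$. Fix $\nu\in(0,1/4]$ with $\theta^\nu\ge2/3$, and put
\[
\eta(r)=r^\nu+r^\nu\int_r^1\om(t)\,t^{-1-\nu}dt,\qquad0<r\le1 .
\]
Then $\eta\le C$, and
\begin{equation}\label{eta}
\eta(R)\le(R/r)^\nu\eta(r)\quad(r\le R\le1),\qquad\om(R)\le C(R/r)^\nu\eta(r)\quad(R\ge r).
\end{equation}
By Jensen's inequality and Fubini's theorem,
\begin{equation}\label{hardy}
\int_s^1\eta(r)^p\frac{dr}r\le C\Big(1+\int_s^1\om(r)^p\frac{dr}r\Big),\qquad p=1,2 .
\end{equation}

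Fix $\zeta\in C_c^\infty(B(0,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,2)$. For $0<r\le1$ define
\[
\bar h=\zeta h\in\cF_{U_3},\qquad w_r=P_r\bar h\in\cH_r^+,\qquad q_r=\bar h-w_r\in\cF_{U_r}.
\]
We have $\|\bar h\|_r\asymp r^{\alpha-1}$. Also $\|w_r\|_r\ge cr^{\alpha-1}$, because $w_r=h$ on $U_{2r}\setminus U_r$. If $\varphi\in\cF$ vanishes off $U_r$, then restricting the energy integral to $U_r\times(U_{2r}\setminus U_r)$ shows that
\begin{equation}\label{poincare}
\|\varphi\|_{L^2}\le Cr^{\alpha/2}\cE(\varphi)^{1/2},\qquad\|\varphi\|_{L^1}\le Cr^{1+a/2}\cE(\varphi)^{1/2}.
\end{equation}

\begin{Lemma}\label{replace}
For $0<r\le1$,
\[
\cE(q_r)\le C\eta(r)^2r^a,\qquad\|q_r\|_r+N_{\theta r}(q_r)\le C\eta(r)r^{\alpha-1}.
\]
\end{Lemma}

\pf Let $A$ be the mean of $\nabla\Gamma$ over $|z|<2r$, and put $\Gamma^A(z)=\Gamma(z)-A\cdot z$. Define $k_0$ by \eqref{k}, with $\kappa_Q$ in place of $\kappa^*$ and $A\cdot z$ in place of $\Gamma(z)$. Then $k_0$ is a model coefficient, and
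\[
|k-k_0|\le C|\kappa^*-\kappa_Q|+C\,\frac{|\Gamma^A(\widetilde x)-\Gamma^A(\widetilde y)|}{|x-y|}.
\]
Let $2r\le R\le2$. The means of $\nabla\Gamma$ over $|z|<t$ and $|z|<t'$ differ by at most $C\om(t)$ when $t/2\le t'\le t$. So the $L^{2n}$ mean of $\nabla\Gamma^A$ over $|z|<R$ is at most $C\om(R)\log(R/r)$. For each $z'\in\R^{n-1}$,
\[
\int_{|z|\vee|z+z'|<R}|\Gamma^A(z+z')-\Gamma^A(z)|^{2n}dz\le|z'|^{2n}\int_{|z|<R}|\nabla\Gamma^A|^{2n}dz .
\]
The density of $\mu$ depends only on $z'=\widetilde y-\widetilde x$, $x_n$ and $y_n$. Its integral over $z'\in\R^{n-1}$ and $x_n,y_n<R$ equals $CR^{\alpha-1}$. Together with \eqref{control}, this gives
\begin{equation}\label{kk0}
\Big(R^{-a}\iint_{U_R\times U_R}|k-k_0|^{2n}d\mu\Big)^{1/(2n)}\le C\om(R)\log(R/r).
\end{equation}

Let $\varphi\in C_c^\infty(U_r)$ with $\cE(\varphi)=1$. By Lemma \ref{model},
\[
\cE(\bar h,\varphi)=\frac12\iint_{U_2\times U_2}(k-k_0)\,\delta h\,\delta\varphi\,J+O(\|\varphi\|_{L^1}).
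\]
The last term is $O(r^{1+a/2})$. By Cauchy--Schwarz and \eqref{kk0}, the set $U_{2r}\times U_{2r}$ contributes $O(\om(2r)r^{a/2})$. Up to symmetry, the rest of the support of $\delta\varphi$ is covered by the sets
\[
Z_R=U_r\times\big(U_R\setminus(U_{R/2}\cup U_{2r})\big),\qquad R=2,1,\tfrac12,\dots,\quad R>2r .
\]
We have $\mu(Z_R)\le CR^a(r/R)^n$, and $\iint_{Z_R}(\delta\varphi)^2J\le C(r/R)^\alpha$ by \eqref{poincare}. By H\"older's inequality and \eqref{kk0}, the contribution of $Z_R$ is at most
\[
C\om(R)\log(R/r)\,R^{a/2}(r/R)^{(n-1)/2}(r/R)^{\alpha/2}=Cr^{a/2}\,\om(R)\,(r/R)^{1/2}\log(R/r).
\]
Summing with the help of \eqref{eta}, we get $|\cE(\bar h,\varphi)|\le C\eta(r)r^{a/2}$. By (C), $\cE(q_r)=\cE(\bar h,q_r)$, and the first estimate follows by density.

Both $|q_r|$ and $P_{\theta r}|q_r|$ vanish off $U_r$ and, by (C), have energy at most $\cE(q_r)$. The second estimate now follows from \eqref{poincare} and $\|\varphi\|_s\le s^{-n}\|\varphi\|_{L^1}$. \qed

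\begin{proposition}\label{iterate}
Let $u\in\cH_1^+$ and $F(r)=\|u\|_r/\|\bar h\|_r$. Then for $0<r\le1$,
\[
d_r(u,w_r)\le C\eta(r),\qquad\|u-F(r)\bar h\|_r\le C\eta(r)\|u\|_r,\qquad|rF'(r)|\le C\eta(r)F(r).
\]
\end{proposition}

\pf Off $U_{\theta r}$ we have $w_{\theta r}-w_r=q_r$. So \eqref{norm} and Lemma \ref{replace} give $d_{\theta r}(w_{\theta r},w_r)\le C\eta(r)$. By Proposition \ref{contract},
\[
d_{\theta r}(u,w_{\theta r})\le\tfrac12d_r(u,w_r)+C\eta(r).
\]
We have $\eta(r)\le\frac32\eta(\theta r)$, and $d_r\le2\le3\eta(r)$ for $\theta\le r\le1$. The first estimate follows by induction. The second follows from
\[
\Big\|\frac u{\|u\|_r}-\frac{\bar h}{\|\bar h\|_r}\Big\|_r\le d_r(u,w_r)+\frac{2\|q_r\|_r}{\|\bar h\|_r}\le C\eta(r).
\]
Finally, differentiation under the integral sign gives
\[
\frac{rF'(r)}{F(r)}=-(n+\alpha)\int_D\frac r{r+|y|}\Big(\frac{u(y)}{\|u\|_r}-\frac{\bar h(y)}{\|\bar h\|_r}\Big)\frac{r^\alpha\,dy}{(r+|y|)^{n+\alpha}},
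\]
so the second estimate implies the third. \qed\medskip

\noindent{\bf Proof of Theorem \ref{T1}}:\ Let $c_u=r^{1-\alpha}T(u;Q,r)$ and $R_0=\va_0r/4$. If $\rho(x)\ge R_0$, then \eqref{interior} gives $u(x)\asymp c_u\rho(x)^{\alpha-1}$. Otherwise $u\in\cH(\xi(x),r/4)$, and we normalize at $(\xi(x),R_0)$. With $s=\rho(x)/R_0$, \eqref{interior} gives
\[
u(x)\asymp T(u;\xi(x),\rho(x))\asymp\|u\|_s\asymp s^{\alpha-1}F(s),\qquad T(u;Q,r)\asymp\|u\|_1\asymp F(1).
\]
By Proposition \ref{iterate} and \eqref{hardy}, $|\log(F(s)/F(1))|\le C(1+\int_s^1\om(t)\,dt/t)$. This proves \eqref{quant}. \qed

\begin{Remark}\label{guan}
On a $C^{1,1}$ set, Theorem 1.1 of \cite{Gu} treats coefficients which near $\partial G$ have the form
\[
\kappa(x,y)=\psi_1(x,y)+\psi_2(x,y)\big(|x-y|/|x-\overline y|\big)^{n+\alpha}+O(|x-y|),
\]
where $\overline y=2\xi(y)-y$ and $\psi_1,\psi_2$ are $C^1$. Let $y^*=(\widetilde y,-y_n)$. For $x,y\in U_t$ we have $\overline{\Phi_Qy}=\Phi_Q(y^*)+O(ty_n)$. Hence $|\Phi_Qx-\overline{\Phi_Qy}|=|x-y^*|(1+O(t))$, and also $|\Phi_Qx-\Phi_Qy|=|x-y|(1+O(t))$. So \eqref{control} holds with
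\[
\kappa_Q(x,y)=\psi_1(Q,Q)+\psi_2(Q,Q)\big(|x-y|/|x-y^*|\big)^{n+\alpha}
\]
and $\om_Q(t)=O(t)$, with a constant that depends also on the $C^1$ norms of $\psi_1,\psi_2$.
\end{Remark}

\section{\normalsize Boundary decay for $\Delta_G^{\frac\alpha2,\kappa}$ without Dini conditions}

Assume the hypotheses of Theorem \ref{T2} and normalize at $(Q,R_0)$, rescaling $\om$ as before. Then \eqref{control} holds with $\kappa_Q\equiv1$ and a multiple of $\om$, so Section 4 applies. For the moment we also assume that
\begin{equation}\label{small}
\om\le\om_0\ \text{ on }(0,4],\qquad u=w_1,
\end{equation}
where $\om_0$ is a small constant. Then $u\in\cF_{U_3}$, so we may also regard $u$ as a function on $\R^n_+$. Since $\eta(r)\le r^\nu+\om_0/\nu$, Proposition \ref{iterate} and \eqref{eta} show that, for $\om_0$ small and $r\le R\le1$,
\begin{equation}\label{slow}
F(R)\le C(R/r)^{1/4}F(r),\qquad|F(R)-F(r)|\le C(R/r)^{1/4+\nu}\eta(r)F(r).
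\end{equation}
By \eqref{k}, on $U_4\times U_4$ we have $|k-1|\le C\om(|x|\vee|y|)$ and
\begin{equation}\label{expand}
k-1=b_\Gamma+(\kappa^*-1)+O\big(\om(|x|\vee|y|)^2\big).
\end{equation}
Define
\[
\cE_0(v,\varphi)=\frac12\iint_{\R^n_+\times\R^n_+}\delta v\,\delta\varphi\,J,\qquad\cB(v,\varphi)=\frac12\iint_{U_4\times U_4}(k-1)\,\delta v\,\delta\varphi\,J .
\]
We shall test the equation for $u$ with $\psi_r=\phi_{r/2}-\phi_r\in\cF_{U_r}$. By scaling, $|\psi_r|\le Cr^{1-n}$ and $\cE_0(\psi_r,\psi_r)=Cr^{-a}$.

\begin{Lemma}\label{second}
For $0<r\le1/8$,
\[
|\cB(\bar h,\psi_r)|\le C\eta(r),\qquad|\cB(u-F(r)\bar h,\psi_r)|\le C\eta(r)^2F(r).
\]
\end{Lemma}

\pf Use Cauchy--Schwarz on $U_{2r}\times U_{2r}$, and split $U_r\times(U_4\setminus U_{2r})$ dyadically in the second variable. By \eqref{eta} we get, for every $v\in\cF$,
\begin{equation}\label{Bv}
|\cB(v,\psi_r)|\le C\eta(r)\bigg[\Big(r^{-a}\iint_{U_{2r}\times U_{2r}}(\delta v)^2J\Big)^{1/2}+\sum_R\Big(\frac rR\Big)^{1-\nu}\frac{\|v\|_R}{R^{\alpha-1}}\bigg],
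\end{equation}
where $R$ runs over the numbers $2^jr\le1$, $j\ge0$. For $v=\bar h$ the bracket is bounded. This proves the first estimate.

Now let $v=u-F(r)\bar h$. We show that the bracket is at most $C\eta(r)F(r)$. By Proposition \ref{iterate}, \eqref{eta} and \eqref{slow},
\begin{equation}\label{vR}
\frac{\|v\|_R}{R^{\alpha-1}}\le C\big(\eta(R)F(R)+|F(R)-F(r)|\big)\le C(R/r)^{1/4+\nu}\eta(r)F(r).
\end{equation}
Since $\nu\le1/4$, this gives the required bound for the sum.

For the energy term take $R=8r$ and $v'=v+F(r)q_R=u-F(r)w_R\in\cH_R$. By Proposition \ref{iterate}, Lemma \ref{replace} and \eqref{vR},
\begin{align*}
N_R(v')&\le\|u\|_R\,d_R(u,w_R)+\big|\,\|u\|_R-F(r)\|w_R\|_R\big|\\
&\le\|u\|_R\,d_R(u,w_R)+\|v\|_R+F(r)\|q_R\|_R\le C\eta(r)F(r)r^{\alpha-1}.
\end{align*}
By \eqref{carleson}, the same bound holds for $\|v'\|_R$ and for $\sup_{U_{4r}}|v'|$. Let $\zeta_r(x)=\zeta(x/r)$. By (C), $\cE(v',\zeta_r^2v')=0$, which can be rewritten as
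\[
\cE(\zeta_rv')=\frac12\iint_{D\times D}k\,v'(x)v'(y)\,(\delta\zeta_r)^2J .
\]
The right side is at most $Cr^{n-\alpha}N_R(v')^2\le C\eta(r)^2F(r)^2r^a$. On $U_{2r}$ we have $v=\zeta_rv'-F(r)q_R$, and $\cE(q_R)\le C\eta(r)^2r^a$ by Lemma \ref{replace}. This bounds the energy term in \eqref{Bv}. \qed\medskip

\noindent{\bf Proof of Theorem \ref{T2}}:\ The three explicit terms of \eqref{formula} are additive in the interval $(s,t)$. By \eqref{interior} and \eqref{polar}, each is $O(1+\log(t/s))$. So the error term absorbs all scales at which $\om>\om_0$, as well as any bounded number of dyadic scales. Since $\om$ is nondecreasing, we may assume that $\om\le\om_0$ on $(0,t)$. Normalize at $(Q,\va_0t)$. By Lemma \ref{factor} we may replace $u$ by $w_1$, so that \eqref{small} holds. By \eqref{interior}, $s^{1-\alpha}u(se_n)\asymp F(s)$ for $s\le1/2$. It therefore suffices to compute $\log(F(s)/F(r_2))$ for a small constant $r_2$ and $s=2^{-j}r_2$.

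Put $\Xi(r)=m^{-1}\int uf_r$. By Lemma \ref{pole}, $\int\bar hf_r=m+O(r)$, and $|\int vf_r|\le Cr^{1-\alpha}\|v\|_r$ for $v$ vanishing off $U_3$. So Proposition \ref{iterate} gives
\begin{equation}\label{Xi}
\Xi(r)=F(r)\big(1+O(\eta(r))\big).
\end{equation}
Let $r\le1/8$. The identity $\cE_0(v,\psi_r)=\int v\,(f_{r/2}-f_r)$ holds for $v\in C_c^\infty(U_3)$, and hence by density for $v=u$. On the other hand, by (C),
\[
0=\cE(u,\psi_r)=\cE_0(u,\psi_r)+\cB(u,\psi_r)+O\Big(\int u|\psi_r|\Big).
\]
The last term accounts for pairs with one point outside $U_4$. It is $O(r^\alpha F(r))$, and $r^\alpha\le\eta(r)^2$. With Lemma \ref{second} we obtain
\[
m\big(\Xi(r/2)-\Xi(r)\big)=-F(r)\big(\cB(\bar h,\psi_r)+O(\eta(r)^2)\big).
\]
Choose $\om_0$ and $r_2$ so that $\eta$ is small on $(0,r_2]$. Then \eqref{Xi} and the first estimate of Lemma \ref{second} give
\[
\log\frac{\Xi(r/2)}{\Xi(r)}=-\frac1m\cB(\bar h,\psi_r)+O(\eta(r)^2),\qquad r\le r_2 .
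\]
We sum over $r=r_2,r_2/2,\dots,2s$. By \eqref{eta}, \eqref{hardy} and \eqref{Xi},
\[
\log\frac{F(s)}{F(r_2)}=-\frac1m\cB(\bar h,\phi_s-\phi_{r_2})+O\Big(1+\int_s^1\om(l)^2\frac{dl}l\Big).
\]
The function $\phi_s-\phi_{r_2}$ vanishes off $U_1$ and has bounded $L^1$ norm. So replacing $\bar h$ by $h$ changes the right side by $O(1)$. By Lemma \ref{trunc} and \eqref{expand},
\[
\cB(h,\phi_s-\phi_{r_2})=\frac12\iint_{\Omega(s,r_2)}(b_\Gamma+\kappa^*-1)\,\sigma+O\Big(1+\int_s^1\om(l)^2\frac{dl}l\Big).
\]
Lemma \ref{hadamard} evaluates the term containing $b_\Gamma$. All the integrals are scale invariant, so undoing the normalization gives \eqref{formula}. \qed

\section{\normalsize Necessary conditions for the boundary Harnack inequality}

The class $\cH(Q,r)$ is never empty, since it contains $x\mapsto\bE_x1_G(X_{\tau_{G\cap B(Q,r)}})$. Write
\[
I_Q(s,t)=\int_{s<|z|<t}\frac{\Gamma_Q(z)}{|z|^n}\,dz .
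\]

\noindent{\bf Proof of Theorem \ref{T3}}:\ Theorem \ref{T1} shows that (i) implies (ii) and (iii). Suppose that (i) fails. Since $\om(l)\to0$ as $l\downarrow0$, for fixed $t$ we have
\begin{equation}\label{little}
1+\int_s^t\om(l)^2\frac{dl}l=o\Big(\int_s^t\om(l)\frac{dl}l\Big),\qquad s\downarrow0 .
\end{equation}

For (ii), let $G=\{x_n>\Gamma(\widetilde x)\}$ with $\Gamma(z)=\pm\int_0^{|z|}\om(l)\,dl$. By concavity of $\om$, this is a $C^{1,\om}$ set and $|\Gamma(z)|\ge|z|\om(|z|)/2$. Hence $\pm I_0(s,t)\ge c\int_s^t\om(l)\,dl/l$. Let $u\in\cH(0,r_0)$. By \eqref{formula} and \eqref{little}, $s^{1-\alpha}u(se_n)$ tends to $0$ for the upper sign and to $\infty$ for the lower sign.

For (iii), note that $h(e_n)<h(2e_n)$ and $\phi(e_n)>\phi(2e_n)$. So $\sigma<0$ on a conical neighbourhood of the pairs $(e_n,2e_n)$ and $(2e_n,e_n)$. Choose a symmetric function $\chi\not\equiv0$ supported in this neighbourhood, smooth on $\R^{2n}\setminus\{0\}$ and homogeneous of degree $0$, with $0\le\chi\le1/(2\sup\om)$. On $G=\R^n_+$ let
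\[
\kappa(x,y)=1\pm\om(|x|+|y|)\,\chi(x,y).
\]
By concavity of $\om$, this coefficient has modulus of continuity $O(\om)$. By homogeneity,
\[
\mp\iint_{\Omega(s,t)}(\kappa-1)\,\sigma\ge c\int_s^t\om(l)\frac{dl}l .
\]
By \eqref{formula} and \eqref{little}, $s^{1-\alpha}u(se_n)$ tends to $\infty$ for the upper sign and to $0$ for the lower sign.

In all four examples \eqref{control} holds at every boundary point with $\om_Q=C\om$. So \eqref{quant} gives $u=O(\rho^{(\alpha-1)/2})$ near the origin, and $u$ vanishes continuously on the boundary there. \qed\medskip

\noindent{\bf Proof of Theorem \ref{T4}}:\ Apply Theorem \ref{T2} with the function $\om_Q(l)=\sup_{|z|\le l}|\nabla\Gamma_Q(z)|\le C\om(l)$. We claim that the error term in \eqref{formula} is at most
\[
C_G+\frac{c_0}{2m}\,|I_Q(s,t)|,
\]
where $C_G$ does not depend on $Q,s,t$ or $u$. This is immediate if $\int_0^1\om(l)^2dl/l<\infty$.

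If $G$ is convex, then on $|z|<r_1$ the function $\Gamma_Q$ is convex, nonnegative and nondecreasing along rays. For $3l\le r_1$, convexity and Jensen's inequality give
\[
\om_Q(l)\le\frac1l\sup_{|z|\le2l}\Gamma_Q\le Cl^{-n}\int_{|z|<3l}\Gamma_Q\,dz\le CI_Q(l,3l).
\]
By Fubini's theorem, $\int_s^t\om_Q(l)\,dl/l\le C(1+I_Q(s,t))$. Since $\om_Q(l)\to0$ uniformly in $Q$, for each $\va>0$ there is $C_\va$ such that $\int_s^t\om_Q(l)^2dl/l\le C_\va+\va I_Q(s,t)$. This proves the claim.

By the claim, \eqref{crit} holds if and only if the left side of \eqref{formula} is bounded uniformly in $Q,r,u,s,t$. Such a bound follows from the BHI, because $\rho(se_n)\asymp s$.

Conversely, assume such a bound. Let $u\in\cH(Q,r)$, $x\in G\cap B(Q,r/2)$ and $t=r/(8+8\Lambda)$. If $\rho(x)\ge t$, then $u(x)\asymp T(u;Q,r)$ by \eqref{interior}. Otherwise $u\in\cH(\xi(x),r/4)$. In $CS_{\xi(x)}$ we then have $x=\rho(x)e_n$, and $u(te_n)\asymp T(u;Q,r)$ by \eqref{interior}. In both cases $u(x)\asymp(\rho(x)/r)^{\alpha-1}T(u;Q,r)$, which gives \eqref{BHI}. \qed

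\end{document}
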